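# A Short Proof of the Central Limit Theorem for Non-Stationary Strongly Mixing Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bradley–Tone central limit theorem for uniformly $\alpha$-mixing arrays of random fields under the Lindeberg condition and a bound on maximal correlations. A single cut of the index set improves, by a fixed factor, the constant in a Taylor estimate for characteristic functions. The argument works in all dimensions at once and uses no earlier central limit theorem. The required moment inequalities are proved as well.

**Keywords:** Central limit theorem · non-stationary random fields · strong mixing · Lindeberg condition · contraction.

**Mathematics Subject Classification:** 60F05 · 60G60

## 1 Introduction

Spatial observations often have distributions that change from site to site, while distant regions are only weakly dependent. Bradley and Tone [3] showed that sums of such observations are asymptotically normal under assumptions involving only second moments and no rate of mixing. The purpose of this paper is to give a simpler proof of their theorem.

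For sub-$\sigma$-fields $\mathcal A,\mathcal B$ of a probability space $(\Omega,\mathcal F,P)$, put
$$
\alpha(\mathcal A,\mathcal B):=\sup_{F\in\mathcal A,\,H\in\mathcal B}|P(F\cap H)-P(F)P(H)|,
\qquad
\rho(\mathcal A,\mathcal B):=\sup|\operatorname{Corr}(f,g)|,
$$
where $f\in L^2(\mathcal A)$ and $g\in L^2(\mathcal B)$ are real. For a random field $X=(X_k,\,k\in\mathbb Z^d)$ and $m\in\mathbb N$, put
$$
\alpha(X,m):=\sup_{1\le u\le d,\ j\in\mathbb Z}\alpha\big(\sigma(X_k,\,k_u\le j),\ \sigma(X_k,\,k_u\ge j+m)\big),
$$
$$
\rho'(X,m):=\sup\rho\big(\sigma(X_k,\,k\in A),\ \sigma(X_k,\,k\in A')\big).
$$
The last supremum runs over the nonempty finite sets $A,A'\subset\mathbb Z^d$ for which there is a coordinate $u$ with $|k_u-l_u|\ge m$ for all $k\in A$, $l\in A'$.

For $L\in\mathbb N^d$, let $B(L):=\prod_{u=1}^d\{1,\dots,L_u\}$. A field indexed by $B(L)$ is extended by zero to $\mathbb Z^d$. The symbol $\Rightarrow$ stands for convergence in distribution.

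The result is stated in Theorem 1.1. Section 2 contains the moment inequalities. Section 3 shows how to cut an index set into two separated parts, each carrying at most a fixed fraction of the sum of the variances. Section 4 uses this cut to treat uniformly small summands, and Section 5 completes the proof by truncation. Section 6 gives an extension.

**Theorem 1.1** (Bradley and Tone [3]). *Suppose $d\in\mathbb N$. For each $n\in\mathbb N$, let $L_n\in\mathbb N^d$ and let $X^{(n)}=(X^{(n)}_k,\,k\in B(L_n))$ be a field of centered, square-integrable real random variables. Suppose that*
$$
\alpha(m):=\sup_n\alpha(X^{(n)},m)\to0\quad\text{as }m\to\infty, \tag{1.1}
$$
$$
\sup_n\rho'(X^{(n)},1)<1. \tag{1.2}
$$
*Let $S_n:=\sum_{k\in B(L_n)}X^{(n)}_k$. Suppose that $\sigma_n^2:=ES_n^2>0$ and that, for every $\varepsilon>0$,*
$$
\sigma_n^{-2}\sum_{k\in B(L_n)}E\big(X^{(n)}_k\big)^2I\big(|X^{(n)}_k|>\varepsilon\sigma_n\big)\to0\quad\text{as }n\to\infty. \tag{1.3}
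$$
*Then $S_n/\sigma_n\Rightarrow N(0,1)$.*

The case $d=1$ is due to Peligrad ([9], Theorem 2.2). For $d\ge2$, the only earlier proof we know is the one in [3]. It proceeds by induction on $d$ and invokes Peligrad's theorem both in the base case and in the induction step. That step ranks the slices of the box by variance, extracts diagonal subsequences, sorts the slices into four classes, and compares alternating blocks with independent copies. None of this is needed below, because the direction of each cut is allowed to depend on the set being cut. From [3] we keep the use of second and fourth moment bounds and the standard truncation.

The ingredients have their own history. Discarding a thin strip to gain approximate independence goes back to Bernstein. Contraction proofs of normal limits for independent summands and for distributional recursions appear, for example, in Hamedani and Walter [7] and Neininger and Rüschendorf [8]. Tsirelson [11] splits boxes recursively in his study of stationary "splittable" fields. Lemma 3.1 is an elementary weighted relative of the geometric separator theorems of Smith and Wormald [10] and Fu [5].

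## 2 Background Results

The only fact about mixing that we quote is Davydov's covariance inequality ([6], Corollary A.2). For real $f\in L^4(\mathcal A)$ and $g\in L^4(\mathcal B)$, it states that $|\operatorname{Cov}(f,g)|\le8\,\alpha(\mathcal A,\mathcal B)^{1/2}\|f\|_4\|g\|_4$. Separating real and imaginary parts gives, for complex $f$ and $g$,
$$
|Efg-Ef\,Eg|\le32\,\alpha(\mathcal A,\mathcal B)^{1/2}\|f\|_4\|g\|_4. \tag{2.1}
$$

For a centered, square-integrable field $X$ and a finite set $A\subset\mathbb Z^d$, write
$$
S(A):=\sum_{k\in A}X_k,\qquad \mu(A):=\sum_{k\in A}EX_k^2 .
$$
The next lemma is known ([2], Theorems 28.9 and 29.30). We include a short proof, based on the random signs of Bradley [1] and Bryc and Smoleński [4].

**Lemma 2.1.** *Suppose $\rho'(X,1)\le r<1$. There is a constant $C=C(d,r)$ such that, for every finite $A\subset\mathbb Z^d$,*
$$
C^{-1}\mu(A)\le ES(A)^2\le C\mu(A), \tag{2.2}
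$$
*and, if the $X_k$ have finite fourth moments,*
$$
ES(A)^4\le C\Big[\sum_{k\in A}EX_k^4+\mu(A)^2\Big]. \tag{2.3}
$$

*Proof.* Put $\kappa:=(1+r)/(1-r)$. If $f,g\in L^2$ and $\rho(\sigma(f),\sigma(g))\le r$, then $2|\operatorname{Cov}(f,g)|\le r(\operatorname{Var}f+\operatorname{Var}g)$. Hence
$$
\kappa^{-1}\operatorname{Var}(f-g)\le\operatorname{Var}(f+g)\le\kappa\operatorname{Var}(f-g). \tag{2.4}
$$

Fix a coordinate $u$ and divide $A$ into its nonempty slices $A_j:=\{k\in A:k_u=j\}$. Put $Y_j:=S(A_j)$, $S:=\sum_jY_j$ and $Q:=\sum_jY_j^2$. Give each slice a sign. Let $U$ and $V$ be the sums of the $Y_j$ marked $+$ and $-$ respectively, and put $T:=U-V$. Then $S=U+V$ and $\rho(\sigma(U),\sigma(V))\le r$. The average of $T^2$ over all choices of signs is $Q$.

Applying (2.4) to $U,V$ and averaging, we get
$$
\kappa^{-1}\sum_jEY_j^2\le ES^2\le\kappa\sum_jEY_j^2. \tag{2.5}
$$

Now assume finite fourth moments. The same argument with $Y_j^2-EY_j^2$ in place of $Y_j$ gives $\operatorname{Var}Q\le\kappa\sum_jEY_j^4$. Since $S^2+T^2=2(U^2+V^2)$ and $ST=U^2-V^2$, applying (2.4) to $U^2,V^2$ gives
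$$
\operatorname{Var}(S^2+T^2)\le4\kappa\,E(S^2T^2).
$$
Average over the signs. By the convexity of the variance,
$$
\operatorname{Var}(S^2+Q)\le4\kappa\,E(S^2Q)\le\tfrac12ES^4+8\kappa^2EQ^2 .
$$
Also $E(S^2+Q)\le2\kappa EQ$ by (2.5). Thus $ES^4\le E(S^2+Q)^2\le\frac12ES^4+12\kappa^2EQ^2$, and so
$$
ES^4\le24\kappa^2EQ^2\le24\kappa^3\Big[\sum_jEY_j^4+\Big(\sum_jEY_j^2\Big)^2\Big]. \tag{2.6}
$$

Suppose (2.2) and (2.3) hold for every slice $A_j$ with a constant $K\ge1$. By (2.5), (2.6) and $\sum_j\mu(A_j)^2\le\mu(A)^2$, they hold for $A$ with the constant $48\kappa^3K^2$. Slicing in each of the $d$ coordinates in turn reduces the lemma to single points, for which $K=1$ works. ∎

## 3 Cutting the Index Set

Put $\gamma:=2d/(2d+1)$, so that $1/2<\gamma<1$.

**Lemma 3.1.** *Suppose $\mu$ is a measure on a finite set $A\subset\mathbb Z^d$ that gives each point mass at most $w$. For every $m\in\mathbb N$, there is a partition of $A$ into possibly empty sets $A_1,G,A_2$ such that:*

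*(a) $A_1\subset\{k:k_u\le j\}$ and $A_2\subset\{k:k_u>j+m\}$ for some coordinate $u$ and integer $j$;*

*(b) $\mu(A_1)\le\gamma\mu(A)$ and $\mu(A_2)\le\gamma\mu(A)$;*

*(c) $\mu(G)\le\mu(A)/m+(2d+1)(2m^2+1)^d\,w$.*

*Proof.* Translate $A$ so that $0$ is a median of every coordinate. That is, each half-space $\{k_u\le0\}$ and $\{k_u\ge0\}$ has mass at least $\mu(A)/2$. The cube $[-m^2,m^2]^d$ and the $2d$ half-spaces $\{\pm k_u>m^2\}$ cover $A$. One of these sets therefore has mass at least $\mu(A)/(2d+1)$.

If it is the cube, then $\mu(A)\le(2d+1)(2m^2+1)^dw$. Take $G=A$ and $A_1=A_2=\emptyset$.

Otherwise, by symmetry, we may assume that it is $\{k_u>m^2\}$. Among the $m$ disjoint strips
$$
\{k\in A:\ j<k_u\le j+m\},\qquad j=0,m,\dots,m^2-m,
$$
choose a strip $G$ of mass at most $\mu(A)/m$. Let $A_1$ and $A_2$ be the parts of $A$ below and above it. Then (a) and (c) hold. Since $A_1$ misses $\{k_u>m^2\}$ and $A_2$ misses $\{k_u\le0\}$, (b) holds too. ∎

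## 4 The Main Lemma

Write $S_n(A)$ and $\mu_n(A)$ for the quantities of Section 2 formed from $X^{(n)}$, and put $v_n(A):=ES_n(A)^2$.

**Lemma 4.1.** *Suppose the centered fields $X^{(n)}$ satisfy (1.1) and (1.2). Suppose also that $M:=\sup_n\mu_n(B(L_n))<\infty$, and that $|X_k^{(n)}|\le\theta_n$ for all $k$, with constants $\theta_n\to0$. Then, for every $t\in\mathbb R$,*
$$
Ee^{itS_n}-\exp\big(-t^2ES_n^2/2\big)\to0\quad\text{as }n\to\infty .
$$

*Proof.* Fix $t$. For $A\subseteq B(L_n)$, define
$$
\Delta_n(A):=\big|Ee^{itS_n(A)}-e^{-t^2v_n(A)/2}\big| .
$$
Throughout this proof, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$ **uniformly over all** $A\subseteq B(L_n)$. By Lemma 2.1 and the bound $E(X_k^{(n)})^4\le\theta_n^2E(X_k^{(n)})^2$,
$$
v_n(A)\le C\mu_n(A),\qquad ES_n(A)^4\le C\big(\mu_n(A)+\theta_n^2\big)^2. \tag{4.1}
$$
In particular, these moments are bounded uniformly in $n$ and $A$.

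**Step 1: A Taylor estimate.** Comparing both terms of $\Delta_n(A)$ with $1-t^2v_n(A)/2$ gives
$$
\Delta_n(A)\le\frac{|t|^3}{6}E|S_n(A)|^3+\frac{t^4}{8}v_n(A)^2 .
$$
By (4.1), $E|S_n(A)|^3\le C^{3/4}(\mu_n(A)+\theta_n^2)^{3/2}$ and $v_n(A)^2\le C^2M^{1/2}\mu_n(A)^{3/2}$. Hence there is a constant $D\ge0$, independent of $n$ and $A$, such that
$$
\Delta_n(A)\le D\,\mu_n(A)^{3/2}+o(1). \tag{4.2}
$$

**Step 2: One cut.** Choose integers $m_n\to\infty$ so slowly that $m_n^d\theta_n\to0$. For each $A\subseteq B(L_n)$, take the partition $A_1,G,A_2$ of Lemma 3.1 with $\mu=\mu_n$, $w=\theta_n^2$ and $m=m_n$. Put $U:=S_n(A_1)$ and $V:=S_n(A_2)$.

By (c), $\mu_n(G)=o(1)$, so (4.1) gives $\|S_n(A)-U-V\|_2=o(1)$. By (a) and (1.1), $\alpha(\sigma(U),\sigma(V))\le\alpha(m_n)\to0$. Apply (2.1) to the pair $e^{itU},e^{itV}$ and to the pair $U,V$. Since the fourth moments are uniformly bounded, we obtain
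$$
Ee^{itS_n(A)}=Ee^{it(U+V)}+o(1)=Ee^{itU}\,Ee^{itV}+o(1),
$$
$$
v_n(A)=E(U+V)^2+o(1)=v_n(A_1)+v_n(A_2)+o(1).
$$
For complex numbers of modulus at most $1$, we have $|z_1z_2-z_1'z_2'|\le|z_1-z_1'|+|z_2-z_2'|$. Therefore
$$
\Delta_n(A)\le\Delta_n(A_1)+\Delta_n(A_2)+o(1). \tag{4.3}
$$

**Step 3: Contraction.** By (b),
$$
\mu_n(A_1)^{3/2}+\mu_n(A_2)^{3/2}\le\sqrt{\gamma\mu_n(A)}\,\big(\mu_n(A_1)+\mu_n(A_2)\big)\le\sqrt\gamma\,\mu_n(A)^{3/2}.
$$
As (4.2) is uniform over subsets, it applies to $A_1$ and $A_2$ in (4.3). This yields
$$
\Delta_n(A)\le\sqrt\gamma\,D\,\mu_n(A)^{3/2}+o(1).
$$
So whenever (4.2) holds with a constant $D$, it also holds with $\sqrt\gamma\,D$. Repeating this a fixed number $q$ of times gives
$$
\limsup_{n\to\infty}\Delta_n(B(L_n))\le\gamma^{q/2}DM^{3/2}.
$$
Since $q$ is arbitrary and $\gamma<1$, the lemma follows. ∎

## 5 Lindeberg Condition and Truncation

We now prove Theorem 1.1. Dividing $X^{(n)}$ by $\sigma_n$, we may assume $\sigma_n=1$. The lower bound in (2.2) then gives
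$$
\sup_n\mu_n(B(L_n))<\infty. \tag{5.1}
$$
By (1.3), if $\varepsilon_n>0$ tends to $0$ slowly enough, then
$$
\ell_n:=\sum_{k\in B(L_n)}E\big(X_k^{(n)}\big)^2I\big(|X_k^{(n)}|>\varepsilon_n\big)\to0 .
$$
Define
$$
Z_k^{(n)}:=X_k^{(n)}I\big(|X_k^{(n)}|\le\varepsilon_n\big)-EX_k^{(n)}I\big(|X_k^{(n)}|\le\varepsilon_n\big),
\qquad R_k^{(n)}:=X_k^{(n)}-Z_k^{(n)},
$$
and put $W_n:=\sum_kZ_k^{(n)}$. Both $Z_k^{(n)}$ and $R_k^{(n)}$ are centered functions of $X_k^{(n)}$, so both new arrays satisfy (1.1) and (1.2).

Since $\sum_kE(R_k^{(n)})^2\le\ell_n$, the upper bound in (2.2) gives
$$
E(S_n-W_n)^2\le C\ell_n\to0. \tag{5.2}
$$
In particular, $EW_n^2\to1$.

Moreover, $|Z_k^{(n)}|\le2\varepsilon_n$ and $E(Z_k^{(n)})^2\le E(X_k^{(n)})^2$. By (5.1), Lemma 4.1 applies to the fields $Z^{(n)}$, and it gives $Ee^{itW_n}\to e^{-t^2/2}$ for every $t$. By (5.2), $Ee^{itS_n}$ has the same limit. Lévy's continuity theorem completes the proof of Theorem 1.1. ∎

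## 6 Generalization

**Theorem 6.1.** *Theorem 1.1 remains true if (1.2) is replaced by the two conditions*
$$
\sup_n\rho'(X^{(n)},p)<1\ \text{ for some }p\in\mathbb N,
\qquad
\sup_n\sigma_n^{-2}\sum_{k\in B(L_n)}E\big(X_k^{(n)}\big)^2<\infty .
$$

*Proof.* Condition (1.2) was used only through Lemma 2.1. The lower bound in (2.2) served only to obtain (5.1), which is now assumed. It remains to check the two upper bounds for a field with $\rho'(X,p)\le r<1$.

For each $a\in\{0,\dots,p-1\}^d$, the field $(X_{a+pk},\,k\in\mathbb Z^d)$ satisfies $\rho'(\cdot,1)\le r$. Split $A$ into its $p^d$ residue classes modulo $p$, apply Lemma 2.1 to each class, and use Minkowski's inequality. This gives (2.3) and the upper bound in (2.2), with $p^{4d}C$ in place of $C$. Sections 4 and 5 now apply unchanged. ∎

For $d=1$ this is Theorem 2.1 of Peligrad [9]. For general $d$ it contains Theorem 6.1 of [3]. There the lower bound on the variance is assumed for all subsets of $B(L_n)$, or for a family of rectangles. Here it is needed only for the whole box.
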